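\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\EF}{E_{\rm Fock}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short construction of infinite coherent states\\ with random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joye and Merkli proved that multimode coherent states with independent random phases converge in distribution as the modes become continuous, and they identified the limit. Their proof rests on Lyapunov's central limit theorem and on It\^o integrals. We give a short proof which needs neither. The Fourier coefficients of the law of the random state are values of the phase averaged state, so convergence of the averages already implies convergence in distribution. The limit is obtained by replacing the phase factors with Gaussian variables of the same covariance. The argument also gives joint convergence, and a version of the limit which is a state on the whole Weyl algebra for every outcome.
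\end{abstract}

\section{Introduction}

Coherent states go back to Schr\"odinger \cite{Sch}, and since the work of Glauber \cite{Gl} they have been the standard description of laser light. Each coherent mode carries an intensity and a phase. Its effect on the vacuum expectation of a Weyl operator $W(f)$ is to multiply it by $\e^{\ii\ell(f)}$, where $\ell$ is a real linear form in the test function $f$.

At positive density in infinite volume, such states leave Fock space, as do the thermal states of Araki and Woods \cite{AW}. Non-Fock coherent states were classified by Honegger and Rieckers \cite{HR}, and shifts of the Fock field by linear forms are a familiar source of representations, see \cite{FS}. Joye and Merkli \cite{JM} asked what happens when a continuum of modes is populated with independent random phases. Their main result \cite[Theorem 2.4]{JM} is that the state converges in distribution to a Gaussian shift of the vacuum. They first compute the limit of the phase averaged state. To get convergence in distribution, they then invoke Lyapunov's central limit theorem. Finally, they realize the limit by two It\^o integrals, whose weights are adjusted to produce the right variance. It\^o integrals are used in their later account \cite{JM2} as well. We know of no other proof.

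In this paper we show that the first of these steps contains all the analysis that is needed.

\medskip
{\bf Outline of main results.} We prove the theorem of Joye and Merkli as Theorem \ref{main}.

\medskip
{\bf (A) Convergence.} The random part $\e^{\ii\ell(f)}$ of the state lies on the unit circle, and its $n$th power is $\e^{\ii\ell(nf)}$. The $n$th Fourier coefficient of its law can therefore be read off from the averaged state at $nf$. By the Weierstrass approximation theorem, convergence of the averaged state on all test functions implies convergence in distribution. No limit theorem of probability is invoked, and the variance is allowed to vanish.

\medskip
{\bf (B) The limit state.} For finitely many modes, $\ell(f)$ is the real part of a sum of orthonormal expansion coefficients, each multiplied by a random phase factor. We define the limit by a sum of the same form with Gaussian factors. One application of Parseval's identity gives the variance of both sums, so there are no weights to find. We check in Section \ref{ito} that the It\^o integral of \cite{JM} is an instance of our series.

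\medskip
{\bf (C) Hilbert space representation.} The limit form can be taken linear for every outcome. Positivity of the state and its Gelfand--Naimark--Segal (GNS) representation then follow together, without the restriction to countably many test functions made in \cite[Theorem 2.5(3)]{JM}.

\medskip
The individual tools are classical. Testing convergence on Fourier coefficients is Weyl's criterion \cite{Weyl}. Our estimate of the averaged state is the expansion of \cite[Proposition 2.2]{JM} with an explicit remainder. It is the usual product estimate for characteristic functions \cite[Section 27]{Bil}. Gaussian series for white noise go back to Paley and Wiener \cite{PW}, see also \cite{Jan}, and choosing representatives on an algebraic basis is a standard device. Our contribution is the shorter route to the theorem.

\section{Setup and main results}

Let $\cal F$ be the symmetric Fock space over $L^2=L^2(\R^d)$, with vacuum $\Omega$. Scalar products are linear in the second argument, and $\widehat f(k)=\int\e^{-\ii kx}f(x)\dd x$. The Weyl operators on $\cal F$ are unitaries satisfying
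\begin{equation}\label{ccr}
W(f)^*=W(-f),\qquad W(f)W(g)=\e^{-\frac{\ii}{2}\im\scal fg}W(f+g),
\end{equation}
and $\EF(f)=\scal{\Omega}{W(f)\Omega}=\e^{-\|f\|^2/4}$. States of the Weyl algebra correspond to {\em expectation functionals}, that is, to maps $E:L^2\to\mathbb C$ such that
\begin{itemize}
\item[(E1)] $E(0)=1$,
\item[(E2)] $\overline{E(f)}=E(-f)$,
\item[(E3)] $\sum_{a,b=1}^K c_a\overline{c_b}\,\e^{\frac{\ii}{2}\im\scal{f_a}{f_b}}E(f_a-f_b)\ge0$ for all $K\ge 1$, $c_a\in\mathbb C$, $f_a\in L^2$.
\end{itemize}

\subsection{Continuous mode limit, random phases}

\subsubsection{Continuous modes}

Let $\rho\ge0$ be a continuous mode density supported in $[-R,R]^d$. For $j\in\{1,\dots,N\}^d$, define modes and cells by
$$
k_j=(-R,\dots,-R)+\tfrac{2R}{N}j,\qquad C_j=k_j+\big(-\tfrac{2R}{N},0\big]^d .
$$
The phases $\theta_j=\theta_j(\omega)$ are independent with common law $\mu$, and $\widehat\mu(n)=\int\e^{-\ii n\theta}\dd\mu(\theta)$. To a test function $f$ we associate
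$$
h=\sqrt{2\rho}\,\widehat f\in L^2 .
$$
The object of study is the random functional
\begin{equation}\label{EN}
E_{N,\omega}(f)=\EF(f)\,\e^{\ii\,\re\chi_{N,\omega}(f)},\qquad
\chi_{N,\omega}(f)=\big(\tfrac{2R}{N}\big)^{d/2}\sum_j\e^{-\ii\theta_j(\omega)}h_j ,
\end{equation}
with $h_j=h(k_j)$. It arises in \cite{JM}, for $f\in L^1\cap L^2$, as the infinite volume coherent state in which the mode $k_j$ has phase $\theta_j$ and particle density $\rho(k_j)|C_j|$.

A general element of $L^2$ has no point values, so a statement about \eqref{EN} for all $f\in L^2$ needs a convention.\footnote{None is specified in \cite{JM}. An arbitrary representative will not do. The union of all the grids is countable, and setting $\widehat f=0$ on it gives $E_{N,\omega}(f)=\EF(f)$ for every $N$.} All our results hold in each of the following two settings.
\begin{itemize}
\item[(a)] {\em Point values.} The function $\widehat f$ is bounded and almost everywhere continuous on $[-R,R]^d$, and $h_j=h(k_j)$. This covers every $f\in L^1\cap L^2$.
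\item[(b)] {\em Cell averages.} The function $f\in L^2$ is arbitrary, and $h_j=|C_j|^{-1}\int_{C_j}h$.
\end{itemize}
In both settings $\chi_{N,\omega}$ is linear in $f$. In terms of the step function $h^N=\sum_jh_j1_{C_j}$ and the real orthonormal system $u_j=|C_j|^{-1/2}1_{C_j}$, it reads
\begin{equation}\label{chiN}
\chi_{N,\omega}(f)=\sum_j\e^{-\ii\theta_j(\omega)}\scal{u_j}{h^N}.
\end{equation}

\subsubsection{Phase mixture}

We write $\E$ for the average over $\omega$, and set
\begin{equation}\label{sigma}
\sigma_\mu(f)^2=\int_{\R^d}\rho(k)\Big(|\widehat f(k)|^2+\re\{\widehat\mu(2)\widehat f(k)^2\}\Big)\dd k .
\end{equation}

\begin{prop}[Limit of the averages]\label{mean}
If $\widehat\mu(1)=0$, then for every $f$ as in {\rm(a)} or {\rm(b)},
$$
\lim_{N\to\infty}\E\big[\e^{\ii\,\re\chi_{N,\omega}(f)}\big]=\e^{-\sigma_\mu(f)^2/2}.
$$
\end{prop}

\subsubsection{Random phases}

Assume $\widehat\mu(1)=0$, so that $\e^{-\ii\theta_j}$ is a centered random vector in ${\mathbb C}=\R^2$. Let $\gamma_1,\gamma_2,\dots$ be independent centered Gaussian vectors with the same, possibly singular, covariance matrix as $\e^{-\ii\theta_j}$. Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2$ consisting of real functions. In imitation of \eqref{chiN}, define
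\begin{equation}\label{chi}
\chi_\omega(f)=\sum_{n\ge1}\gamma_n(\omega)\scal{e_n}{h},\qquad
E_\omega(f)=\EF(f)\,\e^{\ii\,\re\chi_\omega(f)} .
\end{equation}
The $\gamma_n$ are orthonormal in $L^2(\PP)$. The series therefore converges there, and it defines a linear map $\chi:L^2\to L^2(\PP)$.

\begin{thm}\label{main}
Let $\widehat\mu(1)=0$.
\begin{itemize}
\item[\bf(1)] For every $f\in L^2$, the variable $\re\chi_\omega(f)$ is normal with mean zero and variance $\sigma_\mu(f)^2$.
\item[\bf(2)] For every $f$ as in {\rm(a)} or {\rm(b)}, $E_{N,\omega}(f)\to E_\omega(f)$ in distribution as $N\to\infty$. The convergence holds jointly for any finite number of test functions.
\item[\bf(3)] Each instance of {\rm(E1)--(E3)} holds for $E_\omega$ almost surely. Moreover, the representatives of the $\chi(f)$ can be chosen so that, for every $\omega$, the map $\chi_\omega$ is linear and $E_\omega$ is an expectation functional on all of $L^2$.
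\end{itemize}
\end{thm}

{\em Remark.} Without the last sentences of (2) and (3), this is \cite[Theorem 2.4]{JM}. The law of the limit does not depend on the choice of the $\gamma_n$ and $e_n$. One such choice gives exactly the random variables of \cite{JM}, see Section \ref{ito}.

\subsection{Hilbert space representation}

With the linear version of $\chi_\omega$, put
\begin{equation}\label{Wom}
W_\omega(f)=\e^{\ii\,\re\chi_\omega(f)}\,W(f).
\end{equation}

\begin{cor}[GNS representation]\label{gns}
For every $\omega$, the GNS triple of $E_\omega$ on the Weyl algebra over $L^2$ is $({\cal F},\pi_\omega,\Omega)$, where $\pi_\omega(W(f))=W_\omega(f)$. This representation is irreducible and regular. Its field operators are $\Phi(f)+\re\chi_\omega(f)$, where $W(f)=\e^{\ii\Phi(f)}$.
\end{cor}

\section{Proofs}

We drop $\omega$ from the notation where possible. The quadratic form
$$
q(g)=\tfrac12\int_{\R^d}\big(|g|^2+\re\{\widehat\mu(2)g^2\}\big)\dd k
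$$
is continuous on $L^2$, and $q(h)=\sigma_\mu(f)^2$.

\begin{lem}\label{var}
We have $\E[(\re\chi_N(f))^2]=q(h^N)$ and $\E[(\re\chi(f))^2]=q(h)$.
\end{lem}

{\bf Proof.} Both \eqref{chiN} and \eqref{chi} have the form $Z=\sum_n\zeta_nz_n$. The $z_n$ are the coefficients in the expansion of $g=h^N$, respectively $g=h$, in a real orthonormal system. The $\zeta_n$ are independent and centered, with $\E|\zeta_n|^2=1$ and $\E\zeta_n^2=\widehat\mu(2)$. Parseval's identity for $\scal gg$ and $\scal{\bar g}{g}$ gives
$$
\E|Z|^2=\sum_n|z_n|^2=\int|g|^2,\qquad \E Z^2=\widehat\mu(2)\sum_nz_n^2=\widehat\mu(2)\int g^2 .
$$
Now use $2(\re Z)^2=|Z|^2+\re(Z^2)$. \qed

\subsection{Proof of Proposition \ref{mean}}

First, $h^N\to h$ in $L^2$. In setting (a) this is bounded convergence. In setting (b) it is clear for continuous functions on the cube, and it extends by density because averaging over cells is a contraction. Hence $q(h^N)\to\sigma_\mu(f)^2$. Since $|h|^2$ is integrable and $|C_j|\to0$, we also have
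$$
\delta_N:=\max_j|\scal{u_j}{h^N}|\le\|h^N-h\|+\max_j\|1_{C_j}h\|\longrightarrow0 .
$$

The variables $Y_j=\re\{\e^{-\ii\theta_j}\scal{u_j}{h^N}\}$ are independent, centered and bounded by $\delta_N$. Their sum is $\re\chi_N(f)$, so their variances $v_j\le\delta_N^2$ add up to $q(h^N)$ by Lemma \ref{var}. Taylor's formula gives
$$
\big|\E\,\e^{\ii Y_j}-1+\tfrac12v_j\big|\le\tfrac16\E|Y_j|^3\le\tfrac16\delta_Nv_j,\qquad
\big|\e^{-v_j/2}-1+\tfrac12v_j\big|\le\tfrac18v_j^2\le\tfrac18\delta_N^2v_j .
$$
For numbers in the closed unit disc, $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. Therefore
$$
\Big|\E\,\e^{\ii\,\re\chi_N(f)}-\e^{-q(h^N)/2}\Big|
\le\sum_j\big|\E\,\e^{\ii Y_j}-\e^{-v_j/2}\big|
\le\big(\tfrac16\delta_N+\tfrac18\delta_N^2\big)\,q(h^N),
$$
and the right side tends to zero. \qed

\subsection{Proof of Theorem \ref{main}}

{\bf(1)} The real parts of the partial sums in \eqref{chi} are centered normal variables. They converge in $L^2(\PP)$, so their laws and their variances converge, and the limit is centered normal. Its variance is $q(h)=\sigma_\mu(f)^2$ by Lemma \ref{var}.

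\medskip
{\bf(2)} Fix $f_1,\dots,f_r$ and consider the random points
$$
U_N=\big(\e^{\ii\,\re\chi_N(f_a)}\big)_{a=1}^r,\qquad U=\big(\e^{\ii\,\re\chi(f_a)}\big)_{a=1}^r
$$
of the torus $(S^1)^r$. Take a monomial $F(w)=w_1^{n_1}\cdots w_r^{n_r}$ with $n_a\in\mathbb Z$, and put $f=\sum_an_af_a$. By linearity, Proposition \ref{mean} and part (1),
$$
\E F(U_N)=\E\,\e^{\ii\,\re\chi_N(f)}\ \longrightarrow\ \e^{-\sigma_\mu(f)^2/2}=\E\,\e^{\ii\,\re\chi(f)}=\E F(U).
$$
Every continuous function on the torus is a uniform limit of linear combinations of monomials. Thus $\E F(U_N)\to\E F(U)$ for all continuous $F$, which is convergence in distribution. Multiplying the coordinates by the constants $\EF(f_a)$ gives the claim.

\medskip
{\bf(3)} Take an algebraic basis of the complex vector space $L^2$. For each basis vector $b$, choose an everywhere finite representative $\omega\mapsto\chi_\omega(b)$, and extend linearly for each fixed $\omega$. Every $f$ is a finite combination of basis vectors, so the result is a measurable representative of $\chi(f)$.

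Since $\re\chi_\omega$ is additive, the unitaries \eqref{Wom} satisfy \eqref{ccr}, and $E_\omega(f)=\scal{\Omega}{W_\omega(f)\Omega}$. This gives (E1) and (E2). The sum in (E3) equals
$$
\sum_{a,b}c_a\overline{c_b}\,\scal{\Omega}{W_\omega(f_a)W_\omega(-f_b)\Omega}
=\Big\|\sum_a\overline{c_a}\,W_\omega(-f_a)\Omega\Big\|^2\ge0 .
$$
A given instance of (E1)--(E3) involves finitely many test functions. With any other representatives it therefore holds almost surely. \qed

{\em Remark.} The algebraic basis of $L^2$ uses the axiom of choice, and no continuity of $f\mapsto\chi_\omega(f)$ is asserted. For the almost sure statement alone, a basis of the span of $f_1,\dots,f_K$ suffices.

\subsection{Proof of Corollary \ref{gns}}

We use two standard facts \cite[Section 5.2]{BR}: every family of unitaries satisfying \eqref{ccr} defines a representation of the Weyl algebra, and the Fock representation is irreducible. The first gives $\pi_\omega$. The $W_\omega(f)$ have the same linear span as the $W(f)$, so $\pi_\omega$ is irreducible and $\Omega$ is cyclic. We have seen that $\Omega$ has the expectation functional $E_\omega$. Finally, $W_\omega(tf)=\e^{\ii t(\Phi(f)+\re\chi_\omega(f))}$ for $t\in\R$. \qed

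\subsection{Identification with the It\^o integral}\label{ito}

This section is not used above. It shows that Theorem \ref{main} applies to the very random variables considered in \cite{JM}. With $m=\widehat\mu(2)$, these are
\begin{equation}\label{JMchi}
s_1I_1(\sqrt\rho\,\widehat f\,)+\ii s_2I_2(\sqrt\rho\,\widehat f\,),\qquad
s_1=\frac{1+m}{\sqrt{1+\re m}},\quad s_2=\sqrt{\frac{1-|m|^2}{1+\re m}},
\end{equation}
with $s_1=\ii$ and $s_2=1$ if $m=-1$. Here $I_a(g)=\int g\,\dd B_a$, $a=1,2$, are independent Wiener integrals. Each is a linear isometry from $L^2$ to $L^2(\PP)$ which maps real orthonormal systems to independent standard normal variables.\footnote{For $d\ge2$, $B_a$ has to be understood as a Brownian sheet. The arXiv version of \cite{JM} assigns to a box a product of $d$ independent Brownian increments. Such a product has the right variance but is not normal, whereas normality is required there.} Put
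$$
\gamma_n=2^{-1/2}\big(s_1I_1(e_n)+\ii s_2I_2(e_n)\big).
$$
These are independent centered Gaussian vectors. The identities
$$
|1+m|^2+1-|m|^2=2(1+\re m),\qquad (1+m)^2-1+|m|^2=2m(1+\re m)
$$
give $\E|\gamma_n|^2=\frac12(|s_1|^2+s_2^2)=1$ and $\E\gamma_n^2=\frac12(s_1^2-s_2^2)=m$, and the same values result for $m=-1$. So $\gamma_n$ has the covariance of $\e^{-\ii\theta_j}$. Expanding $\sqrt\rho\,\widehat f=h/\sqrt2$ in the basis $(e_n)$ turns \eqref{JMchi} into the series \eqref{chi}.

\end{document}
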